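\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prob}{Problem}
\newcommand{\E}{\mathrm E}
\newcommand{\dd}{\mathrm d}
\newcommand{\jb}{{\overline j}}

\begin{document}

\title{Short Proofs for the Analysis and Optimization of Hybrid Caching and Multicasting in Heterogeneous Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caching and multicasting relieve the backhaul of a heterogeneous wireless network (HetNet). For a hybrid design with identical macro caches and random pico caches, Cui and Jiang established two theorems: a formula for the successful transmission probability, and the existence of an asymptotically optimal design whose macro-tier files are consecutive in popularity. In this paper, we give short, self-contained proofs of both theorems at full strength. For the formula, we write association and decoding as one product over the base stations (BSs), so that a single Poisson average covers both tiers and every type of interferer. For the structure, we observe that any design performs like a random relabeling of one sorted design. The whole theorem then follows from one use of the rearrangement inequality, with no case analysis. The formula is proved under the file load approximations of the original work, while the asymptotic results also hold without them.
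\end{abstract}

\begin{IEEEkeywords}
Cache, multicast, backhaul, Poisson point process, Mecke formula, rearrangement inequality
\end{IEEEkeywords}

\section{Introduction}

In a cache-enabled HetNet, a file can reach a user from a macro cache, from a pico cache, or through a backhaul link of limited capacity. The placement of the files determines both the distance to the serving BS and the number of files sharing its bandwidth. Extending the single-tier study in \cite{CJW}, Cui and Jiang \cite{CJ} analyze this tradeoff for a two-tier Poisson network with multicasting. Their Theorem~1 gives the successful transmission probability of an arbitrary hybrid design. Their Theorem~2 describes an optimal design when the signal-to-noise ratio (SNR) and the user density are high.\footnote{Theorem and appendix numbers of \cite{CJ} refer to the arXiv version.}

The usual route to such a performance formula is that of \cite{ABG}: condition on the serving distance, find the Laplace transform of the interference, and remove the conditioning. With caching, the conditioning affects different interferers differently. In \cite{CJW}, \cite{LY} and \cite{AEE}, the authors accordingly split the interference into parts and transform each part. In \cite{WHYL}, the authors first derive association probabilities and serving distance distributions. In \cite[Appendix~C]{CJ}, the calculation is carried out once for macro-users and once for pico-users, with five Laplace transforms in total.

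Structural properties of optimal placements, on the other hand, are usually proved by local modifications. In \cite{SSC}, two files are swapped to contradict optimality, and in \cite{KL}, files are moved between cache and backhaul to bound the number of backhaul files. In \cite[Appendix~G]{CJ}, one contradiction argument bounds the number of backhaul files, and a second one makes the macro-tier files consecutive. The second argument has three cases, and in the tied case the exchange has to be repeated. These proofs raise two questions.

$\bullet$ Can the performance formula be obtained without conditioning the network on the serving distance?

$\bullet$ Can both structural properties be obtained from one inequality?

We answer both questions affirmatively. The theorems belong to \cite{CJ}, and our contributions are the following proofs.

$\bullet$ First, we prove the performance formula by treating a nearer BS that offers the desired file as an interferer that spoils the link with probability one. Association and decoding then form one product over an unconditioned Poisson process. One substitution evaluates its mean for either tier (Appendix~B).

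$\bullet$ Then, we prove the structural theorem by sorting the per-file success probabilities once (Appendix~D). The proof applies to every design, optimal or not, and allows ties in popularity.

The tools are classical. The product form under Rayleigh fading is standard \cite{HG}. Summation over candidate serving BSs by the Mecke formula is used in \cite{DGBA}. The association indicator is placed inside the product in the analysis of Ginibre networks in \cite{MS}, and the Mecke formula is applied to such products for clustered networks in \cite{Miyoshi}. Giving surplus backhaul files to the pico-tier with caching probability zero is an idea of \cite[Appendix~G]{CJ}. No result of these works is assumed below; we rely only on textbook properties of Poisson processes \cite{LP}.

\section{Network Model}

We adopt the model of \cite{CJ}. Macro-BSs (tier $1$), pico-BSs (tier $2$) and users form independent homogeneous Poisson point processes (PPPs) in the plane, with positive densities $\lambda_1$, $\lambda_2$ and $\lambda_u$. A BS of tier $j$ at distance $r$ is received with power $P_jr^{-\alpha_j}H$, where $P_j>0$, $\alpha_j>2$, and the fading gains $H$ are independent exponential variables of mean one. Every BS transmits on a common band of width $W$, and the noise power is $N_0$. We write $\delta_j\triangleq2/\alpha_j$ and $\jb\triangleq3-j$.

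The set of files is $\mathcal N\triangleq\{1,\ldots,N\}$. Users choose their requests independently, file $n$ being chosen with probability $a_n$, where $a_1\geq\cdots\geq a_N>0$. A BS of tier $j$ can store $K_j^c\geq1$ files, where $K_1^c+K_2^c\leq N$. In each slot, a macro-BS can also fetch up to $K_1^b$ files over its backhaul link.

\section{Joint Caching and Multicasting}

\subsection{Hybrid Caching}

A \emph{design} partitions $\mathcal N$ into a macro cache set $\mathcal F_1^c$, a backhaul set $\mathcal F_1^b$ and a pico cache set $\mathcal F_2^c$, whose sizes satisfy
\begin{align}
F_1^c=K_1^c,\qquad F_1^b\geq0,\qquad F_2^c\geq K_2^c.\label{eq:design}
\end{align}
It also specifies a probability distribution $\mathbf p=(p_{\mathcal C})$ on the $K_2^c$-element subsets $\mathcal C$ of $\mathcal F_2^c$. Every macro-BS stores $\mathcal F_1^c$, and the pico-BSs draw their caches independently from $\mathbf p$.

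We say that a macro-BS \emph{offers} the files in $\mathcal F_1^c\cup\mathcal F_1^b$, and that a pico-BS offers the files in its cache. Thus, file $n$ belongs to one tier $j(n)$, whose BSs offer it independently with probability $T_n$. Here $T_n\triangleq1$ if $j(n)=1$, and $T_n\triangleq\sum_{\mathcal C\ni n}p_{\mathcal C}$ if $j(n)=2$.

\subsection{Multicasting}

A user is served by the nearest BS offering its file. A request for a file with $T_n=0$ fails. Each BS transmits all the cached files that its users request. A macro-BS also transmits the requested backhaul files, keeping a uniformly chosen subset of size $K_1^b$ if there are more than $K_1^b$ of them. When $k$ files are transmitted, each is multicast at rate $\tau>0$ over bandwidth $W/k$. Decoding then succeeds if the signal-to-interference plus noise ratio (SINR) is at least
\[
\theta_k\triangleq2^{k\tau/W}-1.
\]

\section{Performance Metric}

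Add a typical user at the origin, and suppose that it requests a file $n$ with $T_n>0$. Let $\ell_0$ be its serving BS. For a BS $\ell$, let $j_\ell$, $r_\ell$ and $H_\ell$ be its tier, its distance from the origin and its fading gain. Then
\[
{\rm SINR}_n=\frac{P_{j(n)}\,r_{\ell_0}^{-\alpha_{j(n)}}H_{\ell_0}}{N_0+\sum_{\ell\neq\ell_0}P_{j_\ell}\,r_\ell^{-\alpha_{j_\ell}}H_\ell}.
\]
The \emph{file loads} $L_n^c$ and $L_n^b$ are the numbers of distinct cached and backhaul files requested at $\ell_0$, counting $n$. For a pico file, $L_n^b=0$. The serving BS transmits $L_n\triangleq L_n^c+\min\{K_1^b,L_n^b\}$ files. Its random selection includes $n$ with probability $\rho_n$, where $\rho_n\triangleq\min\{K_1^b,L_n^b\}/L_n^b$ for $n\in\mathcal F_1^b$, and $\rho_n\triangleq1$ otherwise. Hence, the successful transmission probability is
\begin{align}
q=\sum_{n:\,T_n>0}a_n\,\E\big[\rho_n\mathbf 1\{{\rm SINR}_n\geq\theta_{L_n}\}\big].\label{eq:q}
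\end{align}

\section{Performance Analysis}

In this section, we evaluate \eqref{eq:q}, first for arbitrary parameters and then in the limit of high SNR and user density.

\subsection{Performance Analysis in General Region}

For each file $m\neq n$ offered by $\ell_0$, let $A_m$ be the area of the Voronoi cell of $\ell_0$ among the BSs offering $m$. The formula in \cite{CJ} rests on two approximations, which we state as hypotheses.
\begin{itemize}
\item[(A1)] The file loads are independent of ${\rm SINR}_n$.
\item[(A2)] Given the cache of $\ell_0$, the areas $A_m$ are independent, and $A_m$ has the gamma distribution with shape $4.5$ and rate $3.5T_m\lambda_{j(m)}$.
\end{itemize}
Hypothesis (A1) and the gamma law, which comes from \cite{YK}, are explicit in \cite{CJ}. Independence across files is implicit in the products of \cite[Appendices A and B]{CJ}.\footnote{It is an additional approximation, since all macro files share one cell. With one common gamma area and $t_m=a_m\lambda_u/(3.5\lambda_1)$, files $m$ and $m'$ would both be unrequested with probability $(1+t_m+t_{m'})^{-4.5}$, whereas \cite{CJ} uses $(1+t_m)^{-4.5}(1+t_{m'})^{-4.5}$.} For a set $\mathcal F$ of files with $T_m>0$, define
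\[
\eta_m\triangleq\Big(1+\frac{a_m\lambda_u}{3.5T_m\lambda_{j(m)}}\Big)^{-4.5},\qquad
g(\mathcal F,k)\triangleq\sum_{\mathcal X\subseteq\mathcal F,\ |\mathcal X|=k}\ \prod_{m\in\mathcal X}(1-\eta_m)\prod_{m\in\mathcal F\setminus\mathcal X}\eta_m.
\]

\begin{Lem}[Distribution of File Loads]\label{Lem:load}
Under (A2), the probability $G_n(k^c,k^b)\triangleq\Pr[L_n^c=k^c,L_n^b=k^b]$ for a file with $T_n>0$ satisfies
\begin{align*}
G_n(k^c,k^b)&=g(\mathcal F_1^c\setminus\{n\},k^c-1)\,g(\mathcal F_1^b,k^b),&&n\in\mathcal F_1^c,\\
G_n(k^c,k^b)&=g(\mathcal F_1^c,k^c)\,g(\mathcal F_1^b\setminus\{n\},k^b-1),&&n\in\mathcal F_1^b,\\
G_n(k^c,0)&=\sum_{\mathcal C\ni n:\ p_{\mathcal C}>0}\frac{p_{\mathcal C}}{T_n}\,g(\mathcal C\setminus\{n\},k^c-1),&&n\in\mathcal F_2^c.
\end{align*}
\end{Lem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

We can now state \cite[Theorem~1]{CJ}. Let $B'(y,z,t)\triangleq\int_t^1v^{y-1}(1-v)^{z-1}\dd v$, and let $B(y,z)\triangleq B'(y,z,0)$ be the Beta function.

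\begin{Thm}[Performance]\label{Thm:perf}
Under (A1) and (A2), every design has
\begin{align}
q={}&\sum_{n\in\mathcal F_1^c}a_n\sum_{k^c=1}^{K_1^c}\sum_{k^b=0}^{F_1^b}G_n(k^c,k^b)\,f_{1,k^c+\min\{K_1^b,k^b\}}(1)\nonumber\\
&+\sum_{n\in\mathcal F_1^b}a_n\sum_{k^c=0}^{K_1^c}\sum_{k^b=1}^{F_1^b}G_n(k^c,k^b)\,\frac{\min\{K_1^b,k^b\}}{k^b}\,f_{1,k^c+\min\{K_1^b,k^b\}}(1)\nonumber\\
&+\sum_{n\in\mathcal F_2^c:\ T_n>0}a_n\sum_{k^c=1}^{K_2^c}G_n(k^c,0)\,f_{2,k^c}(T_n),\label{eq:perf}
\end{align}
where, with $s\triangleq\theta_kd^{\alpha_j}/P_j$ and $c_i\triangleq\pi\lambda_i\delta_i(sP_i)^{\delta_i}$ for $i=1,2$,
\begin{align}
f_{j,k}(x)\triangleq{}&2\pi\lambda_jx\int_0^\infty d\,\exp\big(-sN_0-\Lambda(d)\big)\,\dd d,\label{eq:f}\\
\Lambda(d)\triangleq{}&\pi\lambda_jxd^2+x\,c_jB'\big(\delta_j,1-\delta_j,2^{-k\tau/W}\big)\nonumber\\
&+(1-x)\,c_jB(\delta_j,1-\delta_j)+c_\jb\,B(\delta_\jb,1-\delta_\jb).\label{eq:Lambda}
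\end{align}
\end{Thm}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

Written out, the two coefficients are
\[
c_j=\frac{2\pi\lambda_j}{\alpha_j}\,d^2\,\theta_k^{2/\alpha_j},\qquad
c_\jb=\frac{2\pi\lambda_\jb}{\alpha_\jb}\,d^{2\alpha_j/\alpha_\jb}\Big(\frac{P_\jb}{P_j}\theta_k\Big)^{2/\alpha_\jb},
\]
so $f_{1,k}(1)$ and $f_{2,k}(x)$ are exactly the quantities $f_{1,k}$ and $f_{2,k}(x)$ of \cite{CJ}. The proof gives \eqref{eq:f} the following meaning. Each BS independently spoils a candidate link of length $d$ with a certain probability, either by taking over the user or by interfering. The number of spoilers is Poisson with mean $\Lambda(d)$, and $e^{-\Lambda(d)}$ is the probability that there is none.

\subsection{Performance Analysis in Asymptotic Region}

Next, let $P_1=\beta P$ and $P_2=P$ with $\beta$ fixed. Denote by $f_{j,k,\infty}$ the function \eqref{eq:f} with $N_0=0$, and set
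\[
b\triangleq\min\{K_1^b,F_1^b\},\qquad\phi_b\triangleq f_{1,K_1^c+b,\infty}(1),\qquad\psi(x)\triangleq f_{2,K_2^c,\infty}(x).
\]

\begin{Lem}[Asymptotic Performance]\label{Lem:asym}
With or without (A1) and (A2), as $P/N_0\to\infty$ and $\lambda_u\to\infty$, $q$ converges to
\begin{align}
q_\infty=\phi_b\sum_{n\in\mathcal F_1^c}a_n+\phi_b\sum_{n\in\mathcal F_1^b}\frac{b}{F_1^b}\,a_n+\sum_{n\in\mathcal F_2^c}a_n\psi(T_n).\label{eq:qinf}
\end{align}
Moreover, $\psi$ is continuous on $[0,1]$, and $\psi(0)=0$.
\end{Lem}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

\section{Optimization Problem Formulation}

The limit \eqref{eq:qinf} agrees with \cite[Lemma~3]{CJ} and is the objective of the following problem.

\begin{Prob}[Asymptotic Optimization]\label{Prob:opt}
Maximize $q_\infty$ over all partitions satisfying \eqref{eq:design} and all caching distributions $\mathbf p$.
\end{Prob}

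The maximum is attained, because there are finitely many partitions and, for each of them, $q_\infty$ is continuous on the compact simplex of distributions $\mathbf p$. In \cite{CJ}, the problem is written as an outer maximization over the partition and an inner one over $\mathbf p$. The solutions of that outer problem are the partitions of the optimal designs.

\section{Asymptotically Optimal Solution}

In this section, we describe these partitions. The last assertion of the next theorem is \cite[Theorem~2]{CJ}.

\begin{Thm}[Structural Properties]\label{Thm:struct}
Every design can be replaced, without decreasing $q_\infty$, by a design such that
\begin{itemize}
\item[(i)] $\max\{K_2^c,N-K_1^c-K_1^b\}\leq F_2^c\leq N-K_1^c$; and
\item[(ii)] for some $n_1^c\in\{1,\ldots,F_2^c+1\}$,
\[
\mathcal F_1^c=\{n_1^c,\ldots,n_1^c+K_1^c-1\},\qquad
\mathcal F_1^b=\{n_1^c+K_1^c,\ldots,n_1^c+N-F_2^c-1\},
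\]
and $\mathcal F_2^c$ consists of the remaining files.
\end{itemize}
In particular, Problem~\ref{Prob:opt} has an optimal solution satisfying (i) and (ii).
\end{Thm}
\begin{IEEEproof}
See Appendix D.
\end{IEEEproof}

The reason behind Theorem~\ref{Thm:struct} is that more popular files should receive larger success probabilities. Once the backhaul is not overloaded, all macro files have the same success probability, and equal entries of a sorted list can be kept together. The replacement uses no property of $\phi_b$ or $\psi$ except $\psi(0)=0$, and it depends on the popularities only through their order.

\section{Conclusion}

We gave short proofs of the two theorems of Cui and Jiang on hybrid caching and multicasting. The performance formula reduced to the mean of one product over a PPP, and the structure of the asymptotically optimal design reduced to one rearrangement. As in the original work, the formula in the general region concerns the approximate load model, whereas the asymptotic statements also hold for the exact one.

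\section*{Appendix A: Proof of Lemma~\ref{Lem:load}}

The users requesting different files $m$ form independent PPPs of densities $a_m\lambda_u$. Given the cache of $\ell_0$, (A2) therefore implies that its offered files $m\neq n$ are unrequested independently, with probabilities $\E[e^{-a_m\lambda_uA_m}]=\eta_m$. So $g(\mathcal F,k)$ is the probability that exactly $k$ files of a set $\mathcal F$ of such files are requested, and disjoint sets give independent counts. File $n$ adds one to the count of its own set. Finally, the choice of $\ell_0$ depends on the caches only through which BSs offer $n$, so a serving pico-BS has cache $\mathcal C\ni n$ with probability $p_{\mathcal C}/T_n$. The three formulas follow.

\section*{Appendix B: Proof of Theorem~\ref{Thm:perf}}

A PPP $\Phi$ with diffuse $\sigma$-finite intensity measure $\mu$ satisfies the Mecke formula and the generating functional formula \cite[Chapters 3 and 4]{LP}: for measurable $h\geq0$ and $0\leq w\leq1$,
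\begin{align}
\E\sum_{\ell\in\Phi}h(\ell,\Phi\setminus\{\ell\})=\int\E\,h(z,\Phi)\,\mu(\dd z),\qquad
\E\prod_{\ell\in\Phi}w(\ell)=e^{-\int(1-w)\,\dd\mu}.\label{eq:ppp}
\end{align}
Fix $k\geq1$ and a file $n$ with $x\triangleq T_n>0$, and let $j\triangleq j(n)$. Take $\Phi$ to be the PPP of all BSs, each marked with its tier and with whether it offers $n$.

Add a candidate BS offering $n$, at distance $d$ and with fading gain $H$. It serves the typical user with SINR at least $\theta_k$ when no nearer BS offers $n$ and $H\geq s\big(N_0+\sum_{\ell\in\Phi}P_{j_\ell}r_\ell^{-\alpha_{j_\ell}}H_\ell\big)$. Since $\Pr[H\geq t]=e^{-t}$ and $\E[e^{-tH_\ell}]=1/(1+t)$, the probability of this event given $\Phi$ is $e^{-sN_0}\prod_{\ell\in\Phi}w(\ell)$, where
\[
w(\ell)\triangleq\begin{cases}0,&\text{if $\ell$ offers $n$ and $r_\ell<d$},\\ v_{j_\ell}(r_\ell),&\text{otherwise},\end{cases}
\qquad v_i(r)\triangleq\frac1{1+sP_ir^{-\alpha_i}}.
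\]
To integrate $1-w$ over tier $i$, use $v=v_i(r)$ itself as the variable. It increases from $0$ to $1$, and $r^2=(sP_i)^{\delta_i}\big(\frac v{1-v}\big)^{\delta_i}$, so
\[
(1-v)\,2\pi\lambda_ir\,\dd r=c_i\,v^{\delta_i-1}(1-v)^{-\delta_i}\,\dd v.
\]
As $v_j(d)=1/(1+\theta_k)=2^{-k\tau/W}$, we obtain $\int(1-w)\,\dd\mu=\Lambda(d)$. The four terms of \eqref{eq:Lambda} come, in order, from the offering BSs nearer than $d$, the offering BSs beyond $d$, the rest of tier $j$, and tier $\jb$.

Almost surely, exactly one offering BS is nearest. Summing over the candidates, which have intensity $2\pi\lambda_jx\,d\,\dd d$, and using \eqref{eq:ppp}, we get
\begin{align}
\Pr[{\rm SINR}_n\geq\theta_k]=\int_0^\infty e^{-sN_0}e^{-\Lambda(d)}\,2\pi\lambda_jx\,d\,\dd d=f_{j(n),k}(T_n).\label{eq:cov}
\end{align}
Now condition on $(L_n^c,L_n^b)$ in \eqref{eq:q}. By (A1), \eqref{eq:cov} and Lemma~\ref{Lem:load}, the result is \eqref{eq:perf}.

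\section*{Appendix C: Proof of Lemma~\ref{Lem:asym}}

In both the exact and the approximate model, each $A_m$ is almost surely positive, and its law does not involve $\lambda_u$ or $P/N_0$. The probability that some file offered by $\ell_0$ is unrequested is thus at most $\E\sum_me^{-a_m\lambda_uA_m}$, which tends to zero uniformly in $P/N_0$. So, with a vanishing error, the loads in \eqref{eq:q} can be replaced by $(K_1^c,F_1^b)$ for a macro file and by $(K_2^c,0)$ for a pico file. Identity \eqref{eq:cov} uses neither approximation. In it, $\Lambda(d)$ depends on the powers only through $\beta$, while $sN_0\downarrow0$. Monotone convergence gives \eqref{eq:qinf}.

For $x\in[0,1]$, the integrand defining $\psi(x)$ is at most $d\,e^{-c_1B(\delta_1,1-\delta_1)}$. This bound is integrable, since here $c_1$ is a positive multiple of $d^{2\alpha_2/\alpha_1}$. Hence $\psi$ is continuous, and the factor $x$ in \eqref{eq:f} gives $\psi(0)=0$.

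\section*{Appendix D: Proof of Theorem~\ref{Thm:struct}}

Regard the files of the given design as occupying $N$ \emph{places}: macro cache places, backhaul places and pico places, with $\mathbf p$ a distribution on sets of pico places. Keep $b$ backhaul places, and turn the other $F_1^b-b$ into pico places that $\mathbf p$ never selects. Give each macro cache or backhaul place the value $\phi_b$, and each pico place the value $\psi(T)$, where $T$ is its caching probability. Every bijection from files to places is now a design with $b\leq K_1^b$ backhaul files, so it satisfies (i). By \eqref{eq:qinf}, its objective is the sum over $n$ of $a_n$ times the value of the place of $n$.

Sort the places so that their values are $y_1\geq\cdots\geq y_N$. Among those of value $\phi_b$, list the macro cache places first and the backhaul places next. The \emph{sorted design}, which puts file $n$ in place $n$, satisfies (ii), with $n_1^c-1$ equal to the number of pico places of value greater than $\phi_b$.

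Now leave the cached files of the given design in their own places, and put its $F_1^b$ backhaul files in the remaining places in uniformly random order. Let $\sigma(n)$ be the place of file $n$. A backhaul file receives the value $\phi_b$ with probability $b/F_1^b$, and the value $\psi(0)=0$ otherwise. Therefore, by \eqref{eq:qinf},
\[
q_\infty(\text{given design})=\E\sum_{n=1}^Na_ny_{\sigma(n)}\leq\sum_{n=1}^Na_ny_n=q_\infty(\text{sorted design}).
\]
The middle step is the rearrangement inequality \cite[Theorem~368]{HLP}, which states that $\sum_na_ny_{\sigma(n)}\leq\sum_na_ny_n$ for any two nonincreasing sequences and any permutation $\sigma$. Starting from an optimal design gives the last assertion.

\end{document}
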